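\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}

\title{The error term in Erd\H{o}s' minimum overlap problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Erd\H{o}s' minimum overlap function satisfies $M(n)=\mu n+O(n^{1/3}\log n)$, an error well below the square root left by random rounding. The proof combines a structural property of optimal functions with low-discrepancy patterns in different prime bases. We also show that functions with $K$ steps determine $\mu$ to within $3/K$, so that $\mu$ is computable.
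\end{abstract}

\section{Introduction}

Split $[2n]=\{1,\ldots,2n\}$ into two sets $A,B$ of size $n$, and let $M_k$ count the pairs $(a,b)\in A\times B$ with $b-a=k$. Erd\H{o}s \cite{E} asked in 1955 for the size of
\[ M(n)=\min_{A,B}\ \max_{k\in\Z} M_k, \]
and placed it between $n/4$ and about $n/2$. The early history of the question is told in Problem C17 of Guy's book \cite{G}.

Moser and Murdeshwar \cite{MM} introduced a version for functions. Call a measurable $f\colon[-1,1]\to[0,1]$ \emph{admissible} if $\int f=1$. Extend $f$ by zero to $\R$, put $g=\ind_{[-1,1]}-f$, and define
\begin{equation}\label{mudef}
M_f(x)=\int_\R f(t)g(t+x)\,dt,\qquad \mu=\inf_{f\text{ admissible}}\|M_f\|_\infty .
\end{equation}
We call $f$ \emph{optimal} if it attains this infimum. Haugland \cite{H1}, using a theorem of Swinnerton-Dyer, showed that
\begin{equation}\label{known} M(n)=\mu n+o(n). \end{equation}

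Work since then has concentrated on the decimals of $\mu$. White \cite{W} used Fourier analysis and convex programming to raise Moser's lower bound $0.35639$ \cite{Mo} to $0.379005$, and Kim and Pilanci \cite{KP} strengthened his program to reach $0.37912$. Haugland \cite{H2} found an admissible step function showing
\begin{equation}\label{upper} \mu<0.380927. \end{equation}
Machine searches over step functions \cite{GGTW,Y} have improved this slightly, and \cite{KP} records the value $0.380871$.

These results leave open how accurately $\mu n$ describes the quantity that Erd\H{o}s asked about. We know of no published estimate for the error in \eqref{known}. The natural way to turn a function into a partition is to toss independent coins, and this leaves an error of order $\sqrt{n\log n}$. Our main result passes the square root by a power of $n$.

\begin{theorem}\label{T1}
There is a constant $C$ such that for all $n\ge2$
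\[ \mu n\le M(n)\le \mu n+Cn^{1/3}\log n. \]
\end{theorem}

No optimal function is known, but the proof needs specific information about one. It is supplied by the next theorem, which says that the overlap of every nearly optimal function dips at the origin.

\begin{theorem}\label{T2}
Optimal functions exist. Every admissible $f$ with $\|M_f\|_\infty\le0.381$, and in particular every optimal $f$, satisfies
\[ M_f(0)\le\|M_f\|_\infty-0.006. \]
\end{theorem}

We also need to know how quickly step functions approach $\mu$. A \emph{$K$-step function} is constant on each of $K$ equal subintervals of $[-1,1]$. Let $\mu_K$ be the minimum of $\|M_f\|_\infty$ over admissible $K$-step functions.

\begin{theorem}\label{T3}
For all $K\ge1$ we have $\mu\le\mu_K\le\mu+3/K$. Consequently $\mu$ is a computable real number.
\end{theorem}

Convergent discretizations of related autoconvolution and autocorrelation problems were given by Cloninger and Steinerberger \cite{CS} and by de Dios Pont and Madrid \cite{DM}. We do not improve the numerical bounds on $\mu$. The only computational input to our proofs is \eqref{upper}.

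\section{Outline}

Take an optimal $f$ and cut $[2n]$ into $K$ blocks of length about $\ell$. In Section~\ref{setup} we replace $f$ by a $K$-step function, which prescribes a density for $A$ on each block. This costs $O(n/K)=O(\ell)$. It remains to fill each block with an actual set of about the prescribed density.

If points are chosen independently, the overlap of one block with a translate of another typically misses its expected value by about $\sqrt\ell$. About $K$ pairs of blocks contribute to each $M_k$, so the total fluctuation is about $\sqrt{K\ell}\approx\sqrt n$. This simple version of the argument is carried out in Section~\ref{simple}.

To do better, we fill each block with a union of residue classes modulo powers of a prime. When two blocks use different primes, the Chinese remainder theorem makes their overlap correct up to a power of $\log n$, at every shift. When they use the same prime, the error can be proportional to $\ell$. We therefore group consecutive blocks into a bounded number of short \emph{zones}, and give each zone its own large prime. A long shift only matches points from different zones, and its total fluctuation is about $\sqrt K$. Balancing $\ell$ against $\sqrt K$ produces the exponent $1/3$.

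Short shifts are damaged by this construction, and their counts may rise by a small constant multiple of $n$. Theorem~\ref{T2} shows that there is room for this. We prove it in Section~\ref{origin} by bounding an integral of $M_f$, in the tradition of \cite{Mo,W}. The new feature is that $M_f(0)$ determines the $L^2$ norm of $2f-1$, so the bound becomes an eigenvalue problem that can be solved by hand. The full construction and the proof of Theorem~\ref{T1} are in Section~\ref{full}.

\section{Set up}\label{setup}

\subsection{Discrete and continuous overlaps}

The function $M_f$ vanishes outside $[-2,2]$. As the correlation of two $L^2$ functions, it is uniformly continuous. For $F\colon[N]\to[0,1]$ and $k\in\Z$ define
\[ m_F(k)=\sum_{x:\ x,\,x+k\in[N]}F(x)\bigl(1-F(x+k)\bigr). \]
When $F$ is the indicator of $A\subset[N]$ we write $m_A(k)$, so that $M_k=m_A(k)$ if $N=2n$. If $f$ is the $N$-step function with values $F(1),\ldots,F(N)$, then
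\begin{equation}\label{step} M_f(2k/N)=\frac2N\,m_F(k)\qquad(k\in\Z), \end{equation}
and $M_f$ is linear between consecutive points $2k/N$. Applying this to an optimal partition of $[2n]$ gives $M(n)\ge\mu n$, the lower bound in Theorem~\ref{T1}.

The following lemma lets us ignore small defects in a partition.

\begin{lemma}\label{repair}
If $N\le2n$ and $A\subset[N]$, then
\[ M(n)\le\max_k m_A(k)+(2n-N)+\bigl||A|-n\bigr|. \]
\end{lemma}

\begin{proof}
For a fixed $k$, each element lies in at most one of the counted pairs. Hence placing $N+1,\ldots,2n$ in the complement of $A$ raises each count by at most $2n-N$. Moving an element from one part to the other destroys at most one pair and creates at most one, so it changes each count by at most $1$. After $\bigl||A|-n\bigr|$ such moves the parts have equal size.
\end{proof}

The first assertion of Theorem~\ref{T2} follows from a standard compactness argument.

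\begin{lemma}\label{exists}
There is an admissible $f$ with $\|M_f\|_\infty=\mu$.
\end{lemma}

\begin{proof}
The admissible functions form a closed, bounded, convex subset of $L^2[-1,1]$. So there is a minimizing sequence $f_j$ that converges weakly to an admissible $f$. Let $g_j=\ind_{[-1,1]}-f_j$, and let $\psi\ge0$ be continuous with compact support. The kernel $\psi(s-t)$ defines a compact operator on $L^2[-1,1]$, and therefore
\[ \int\psi M_{f_j}=\iint\psi(s-t)f_j(t)g_j(s)\,dt\,ds\longrightarrow\int\psi M_f. \]
Thus $\int\psi M_f\le\mu\int\psi$ for every such $\psi$. Since $M_f$ is continuous, $M_f\le\mu$ everywhere.
\end{proof}

\subsection{Approximation by step functions}

Averaging $f$ over small intervals does not simply average $M_f$. We avoid this difficulty by smoothing with a band-limited kernel and then sampling. Let
\[ \phi(x)=\frac38\left(\frac{\sin(\pi x/4)}{\pi x/4}\right)^4,\qquad \phi_h(x)=\frac1h\phi\Bigl(\frac xh\Bigr). \]
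The transform $\hat\phi(\xi)=\int\phi(x)e^{-2\pi i\xi x}\,dx$ is supported in $[-1/2,1/2]$. The classical integrals $\int_0^\infty y^{-4}\sin^4y\,dy=\pi/3$ and $\int_0^\infty y^{-3}\sin^4y\,dy=\log2$ give
\[ \int\phi=1,\qquad\int|x|\phi(x)\,dx=\frac{12\log2}{\pi^2}<1. \]

\begin{lemma}\label{sample}
Let $f$ be admissible, $K\ge1$ and $h=2/K$. There is an admissible $K$-step function $f_K$ such that
\[ M_{f_K}(kh)\le(M_f*\phi_h*\phi_h)(kh)+\frac3K\qquad\text{for all }k\in\Z. \]
\end{lemma}

\begin{proof}
Put $\tilde f=f*\phi_h$, $\tilde g=g*\phi_h$ and $t_j=-1+(j-\frac12)h$ for $j\in\Z$. The functions $\tilde f$, $\tilde g$ and $t\mapsto\tilde f(t)\tilde g(t+kh)$ are continuous, nonnegative and $O(|t|^{-4})$. Their Fourier transforms vanish for $|\xi|\ge1/h$. By Poisson summation,
\begin{equation}\label{poisson}
h\sum_{j\in\Z}\tilde f(t_j)=h\sum_{j\in\Z}\tilde g(t_j)=1,\qquad
h\sum_{j\in\Z}\tilde f(t_j)\tilde g(t_{j+k})=(M_f*\phi_h*\phi_h)(kh).
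\end{equation}

Let $\chi=\tilde f+\tilde g=\ind_{[-1,1]}*\phi_h$, so that $\chi\le1$. For $1\le j\le K$ we have
\[ 1-\chi(t_j)=\int_{j-1/2}^\infty\phi+\int_{K-j+1/2}^\infty\phi. \]
Summing over $j$ gives
\begin{equation}\label{boundary}
h\sum_{j=1}^K\bigl(1-\chi(t_j)\bigr)\le2h\int_0^\infty\Bigl(x+\frac12\Bigr)\phi(x)\,dx\le\frac{3h}2=\frac3K.
\end{equation}

By \eqref{poisson}, $h\sum_{j=1}^K\tilde f(t_j)\le1\le h\sum_{j=1}^K(1-\tilde g(t_j))$. We can therefore choose $y_j\in[\tilde f(t_j),1-\tilde g(t_j)]$ with $h\sum_{j=1}^Ky_j=1$. Let $f_K$ be the step function with values $y_1,\ldots,y_K$. Write $y_j=\tilde f(t_j)+a_j$ and $1-y_j=\tilde g(t_j)+b_j$, where $a_j,b_j\ge0$ and $a_j+b_j=1-\chi(t_j)$. Whenever $j,j+k\in[K]$,
\[ y_j(1-y_{j+k})\le\tilde f(t_j)\tilde g(t_{j+k})+a_j+b_{j+k}. \]
Multiply by $h$, sum over $j$, and apply \eqref{step}, \eqref{poisson} and \eqref{boundary}.
\end{proof}

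\begin{proof}[Proof of Theorem~\ref{T3}]
Clearly $\mu\le\mu_K$. Apply Lemma~\ref{sample} to an optimal $f$. The maximum of $M_{f_K}$ occurs at a multiple of $h$, so $\mu_K\le\mu+3/K$.

The values of an admissible $K$-step function can be rounded up or down to multiples of $1/(2K)$ without changing their sum $K/2$. This moves the function by at most $1/K$ in $L^1$, and its overlap by at most $2/K$. Hence a search through at most $(2K+1)^K$ functions returns a rational number in $[\mu,\mu+5/K]$.
\end{proof}

\section{The overlap at the origin}\label{origin}

In this section we finish the proof of Theorem~\ref{T2}. Fix an admissible $f$ and define
\[ u=f-g,\qquad U(y)=\int_{-\infty}^yu(t)\,dt,\qquad R(x)=\int u(t)u(t+x)\,dt. \]
We have $|u|\le1$ and $\int u=0$, so $U$ is $1$-Lipschitz and vanishes outside $[-1,1]$. The same is true of its even and odd parts, which we denote by $U_e$ and $U_o$.

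\begin{lemma}\label{identity}
We have $4M_f(0)=2-\|u\|_2^2$, and for $0\le x\le2$
\[ 4\max\{M_f(x),M_f(-x)\}=2-x-R(x)+2|U_e(1-x)|. \]
\end{lemma}

\begin{proof}
Substitute $2f=\ind_{[-1,1]}+u$ and $2g=\ind_{[-1,1]}-u$ into \eqref{mudef}. For $0\le x\le2$ this gives
\[ 4M_f(\pm x)=2-x-R(x)\pm\left(\int_{-1}^{1-x}u-\int_{x-1}^1u\right). \]
The bracket equals $U(1-x)+U(x-1)=2U_e(1-x)$. At $x=0$ it vanishes, and $R(0)=\|u\|_2^2$.
\end{proof}

We will integrate this identity over $[0,2/3]$. For a Lipschitz function $W$ that vanishes outside $[-1,1]$, put
\[ Q(W)=\int W'(t)\,W(t+\tfrac23)\,dt=\int_0^{2/3}\!\!\int W'(t)W'(t+x)\,dt\,dx. \]
The two expressions agree because $\int W'W=0$. The autocorrelation of a real function is the sum of the autocorrelations of its even and odd parts, since the substitution $t\mapsto-t-x$ shows that the cross terms cancel. Hence
\begin{equation}\label{split}
\int_0^{2/3}R(x)\,dx=Q(U_e)+Q(U_o),\qquad\|u\|_2^2=\|U_e'\|_2^2+\|U_o'\|_2^2.
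\end{equation}

\begin{lemma}\label{eigen}
Let $\kappa=0.19$, and let $W$ be a Lipschitz function that vanishes outside $[-1,1]$.
\begin{enumerate}[(i)]
\item If $W$ is odd, then $Q(W)\le\kappa\|W'\|_2^2$.
\item If $W$ is even, then $Q(W)\le\kappa\|W'\|_2^2+W(\frac13)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=[-\frac13,\frac13]$ and $a=W(\frac13)$. For $s\in J$ define
\[ D(s)=W'(s-\tfrac23)-W'(s+\tfrac23),\qquad S(s)=W'(s-\tfrac23)+W'(s+\tfrac23). \]
Then
\begin{equation}\label{energy}
\|W'\|_2^2=\int_J\Bigl((W')^2+\tfrac12D^2+\tfrac12S^2\Bigr),\qquad
\int_JD=W(-\tfrac13)+a,\qquad\int_JS=W(-\tfrac13)-a.
\end{equation}
The integrand defining $Q(W)$ is supported on $[-1,-\frac13]\cup J$. Translate the first of these intervals onto $J$, and integrate by parts on the second. As $W(1)=0$, we obtain
\begin{equation}\label{Qform}
Q(W)=\int_JW'(s-\tfrac23)W(s)\,ds+\int_JW'(s)W(s+\tfrac23)\,ds=\int_JWD-aW(-\tfrac13).
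\end{equation}

Suppose that $W$ is odd. Then $\int_JS=-2a$, and the Cauchy--Schwarz inequality gives $\frac12\int_JS^2\ge3a^2$. Put $\omega=1/(\sqrt2\,\kappa)$, so that $WD\le\frac\kappa2D^2+\kappa\omega^2W^2$. By \eqref{energy} and \eqref{Qform},
\begin{equation}\label{oddcase}
\kappa\|W'\|_2^2-Q(W)\ge\kappa\int_J\bigl((W')^2-\omega^2W^2\bigr)-(1-3\kappa)a^2.
\end{equation}
Note that $\omega/3=1.2405\ldots<\frac\pi2-0.33$. On $(0,\frac13]$ the function $c(s)=\omega\cot(\omega s)$ satisfies $c'=-\omega^2-c^2$, and so
\[ (W')^2-\omega^2W^2=(W'-cW)^2+(cW^2)'. \]
Since $W(0)=0$ and $W$ is Lipschitz, $cW^2\to0$ as $s\to0$. Integrating over $(0,\frac13]$ and using symmetry, we find
\[ \kappa\int_J\bigl((W')^2-\omega^2W^2\bigr)\ge\sqrt2\cot(\omega/3)\,a^2\ge0.33\sqrt2\,a^2\ge0.46a^2. \]
As $1-3\kappa=0.43$, the right side of \eqref{oddcase} is nonnegative. This proves (i).

Suppose that $W$ is even. Then $\int_JD=2a$, and \eqref{Qform} becomes $Q(W)=a^2+\int_J(W-a)D$. The function $W-a$ vanishes at both ends of $J$, so Wirtinger's inequality gives $\|W-a\|_{L^2(J)}\le\frac2{3\pi}\|W'\|_{L^2(J)}$. Therefore
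\[ \int_J(W-a)D\le\frac2{3\pi}\|W'\|_{L^2(J)}\|D\|_{L^2(J)}\le\frac{\sqrt2}{3\pi}\int_J\Bigl((W')^2+\tfrac12D^2\Bigr). \]
Since $\sqrt2/(3\pi)<0.16$, part (ii) follows from \eqref{energy}.
\end{proof}

The extra term in (ii) is paid for by the last term in Lemma~\ref{identity}. This is why we need no symmetry assumption on $f$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $a=U_e(\frac13)$. As $U_e$ is $1$-Lipschitz and $U_e(1)=0$, we have $|a|\le\frac23$ and
\[ 2\int_0^{2/3}|U_e(1-x)|\,dx=2\int_{1/3}^1|U_e(y)|\,dy\ge2\int_0^{|a|}(|a|-s)\,ds=a^2. \]
By \eqref{split} and Lemma~\ref{eigen}, $\int_0^{2/3}R\le0.19\|u\|_2^2+a^2$. Integrating the identity of Lemma~\ref{identity} over $[0,\frac23]$ now yields
\begin{equation}\label{keyineq}
\frac83\|M_f\|_\infty\ge\frac{10}9-0.19\,\|u\|_2^2=\frac{10}9-0.38+0.76\,M_f(0).
\end{equation}
If $\|M_f\|_\infty\le0.381$, this rearranges to
\[ 0.76\bigl(\|M_f\|_\infty-M_f(0)\bigr)\ge\frac{10}9-0.38-\Bigl(\frac83-0.76\Bigr)\cdot0.381>0.0046, \]
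and $0.0046/0.76>0.006$. Optimal functions exist by Lemma~\ref{exists}, and they satisfy the hypothesis by \eqref{upper}.
\end{proof}

\section{Simplified rounding}\label{simple}

Before the main construction, we record what independent choices give. The bound is weaker than Theorem~\ref{T1}, but it is explicit and does not use Section~\ref{origin}.

\begin{prop}\label{indep}
For all $n\ge1$ we have $M(n)\le\mu n+2\sqrt{n\log(5n)}+3/2$.
\end{prop}

\begin{proof}
By Theorem~\ref{T3} with $K=2n$ and \eqref{step}, there is $F\colon[2n]\to[0,1]$ with $\sum F=n$ and
\begin{equation}\label{fractional} \max_km_F(k)\le\mu n+3/2. \end{equation}
Put each $x$ in $A$ independently with probability $F(x)$. Then $\E|A|=n$, $m_A(0)=0$, and $\E m_A(k)=m_F(k)$ for $k\ne0$. Changing one choice changes each of these quantities by at most $1$.

Let $\lambda=\sqrt{n\log(5n)}$. By the bounded differences inequality \cite{BLM}, each of the events $m_A(k)\ge m_F(k)+\lambda$ for $0<|k|<2n$, $|A|\ge n+\lambda$ and $|A|\le n-\lambda$ has probability at most $e^{-\lambda^2/n}=1/(5n)$. There are $4n$ events, so some $A$ avoids them all. Now apply Lemma~\ref{repair}.
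\end{proof}

Inequality \eqref{fractional} shows that if elements could be shared between $A$ and $B$, the error term would be at most $3/2$. The difficulty lies entirely in the rounding.

\section{Full rounding}\label{full}

\subsection{Patterns in a prime base}

Let $p$ be prime, $r\ge1$, and $t\in\{0,p^{-r},\ldots,1-p^{-r}\}$. We define a random function $X\colon\Z\to\{0,1\}$, called a \emph{pattern of base $p$, depth $r$ and density $t$}. It is a level set of the van der Corput sequence under Owen's nested scrambling \cite{O}. The use of coprime bases is Halton's idea \cite{Hal}, and the orthogonal decomposition below is the one used to study scrambled sequences in \cite{O,OP}. We prove everything that we need.

Let $t_i$ be the fractional part of $p^it$, so that $t_0=t$ and $t_r=0$. Write $pt_{i-1}=d_i+t_i$, where $d_i\in\{0,\ldots,p-1\}$. Start with $X_0\equiv t$ and $C_0=\Z$.

Suppose that $X_{i-1}$ equals $t_{i-1}$ on a residue class $C_{i-1}$ modulo $p^{i-1}$, and is $\{0,1\}$-valued elsewhere. Split $C_{i-1}$ into $p$ classes modulo $p^i$. Assign to them, in a uniformly random order, the entries of the list
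\begin{equation}\label{list}
\underbrace{1,\ldots,1}_{d_i},\ t_i,\ \underbrace{0,\ldots,0}_{p-1-d_i}.
\end{equation}
Keep the values outside $C_{i-1}$ unchanged. This defines $X_i$, and $C_i$ is the class that receives the entry $t_i$. Finally, set $X=X_r$. With $w_0\equiv t$ and $w_i=X_i-X_{i-1}$ we have $X=w_0+\cdots+w_r$.

\begin{lemma}\label{onepattern}
A pattern of base $p$ has the following properties.
\begin{enumerate}[(i)]
\item Each $w_i$ satisfies $|w_i|\le1$, has period $p^i$, and is nonzero at no more than $p$ points of a period. For $i\ge1$ its sum over a period is zero.
\item For all $x,y\in\Z$ we have $\E X(x)=t$, and $\E\,w_i(x)w_j(y)=0$ whenever $i\ne j$.
\item For all $x,y\in\Z$ we have $\Cov(X(x),X(y))\ge-1/(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge1$ the function $w_i$ is supported on $C_{i-1}$. Its values $z_1,\ldots,z_p$ on the $p$ subclasses are the entries of \eqref{list} minus their average $t_{i-1}$. This gives (i). It also shows that $w_i(x)$ has mean zero given the first $i-1$ steps, which gives (ii).

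By (ii), the covariance in (iii) equals $\sum_{i=1}^r\E\,w_i(x)w_i(y)$. The $i$th term is nonnegative if $x\equiv y\pmod{p^i}$. It is zero if $x\not\equiv y\pmod{p^{i-1}}$, because then $x$ and $y$ cannot both lie in $C_{i-1}$. At most one index $i$ remains. For that index, given that $x,y\in C_{i-1}$, the mean of $w_i(x)w_i(y)$ is
\[ \frac1{p(p-1)}\sum_{a\ne b}z_az_b=-\frac1{p(p-1)}\sum_az_a^2\ge-\frac1{p-1}.\qedhere \]
\end{proof}

The important feature of the next lemma is that its bounds do not depend on the length of the interval.

\begin{lemma}\label{twopatterns}
Let $X,X'$ be independent patterns of depth $r$ with distinct prime bases $p,q$. Let $P\subset\Z$ be a finite interval and $k\in\Z$. Then
\[ Y=\sum_{x\in P}X(x)\bigl(1-X'(x+k)\bigr) \]
satisfies $|Y-\E Y|\le pq(r+1)^2$ and $\Var Y\le p^2q^2(r+1)^2$.
\end{lemma}

\begin{proof}
Decompose $X=\sum_iw_i$ and $X'=\sum_jw'_j$ as above. Put $v_0=1-w'_0$, and $v_j=-w'_j$ for $j\ge1$. Then
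\[ Y-\E Y=\sum_{(i,j)\ne(0,0)}Z_{ij},\qquad\text{where }Z_{ij}=\sum_{x\in P}w_i(x)v_j(x+k). \]
The summand of $Z_{ij}$ has period $p^iq^j$. By the Chinese remainder theorem and Lemma~\ref{onepattern}(i), its sum over a period is
\[ \Bigl(\sum_{x\bmod p^i}w_i(x)\Bigr)\Bigl(\sum_{x\bmod q^j}v_j(x)\Bigr)=0, \]
and it is nonzero at no more than $pq$ points of a period. Discarding complete periods from $P$ shows that $|Z_{ij}|\le pq$. This proves the first bound. By independence,
\[ \E\,Z_{ij}Z_{i'j'}=\sum_{x,y\in P}\E\bigl[w_i(x)w_{i'}(y)\bigr]\,\E\bigl[v_j(x+k)v_{j'}(y+k)\bigr]. \]
This vanishes unless $(i,j)=(i',j')$, by Lemma~\ref{onepattern}(ii). The second bound follows.
\end{proof}

Taking $X'$ to have density zero, we see that the same bounds hold for $\sum_{x\in P}X(x)$.

\subsection{Rounding a step function}

We use Bernstein's inequality in the following form \cite{BLM}. Let $Z$ be a sum of at most $K$ independent random variables, each with mean zero, absolute value at most $b$ and variance at most $v$. Then for all $s>0$
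\begin{equation}\label{bernstein}
\mathbb{P}\bigl(|Z|>\sqrt{2Kvs}+bs\bigr)\le2e^{-s}.
\end{equation}

\begin{prop}\label{rounding}
For every $0<\eta<1$ there is a constant $C_\eta$ with the following property. Let $K,\ell$ be positive integers and $N=K\ell$, and suppose that $K\ge\max\{2/\eta,(\log N)^3\}$. Let $F\colon[N]\to[0,1]$ be constant on each block $I_j=\{(j-1)\ell+1,\ldots,j\ell\}$. Then there is a set $A\subset[N]$ such that
\begin{enumerate}[(i)]
\item $\bigl||A|-\sum_xF(x)\bigr|\le C_\eta\sqrt K(\log N)^{3/2}$,
\item $|m_A(k)-m_F(k)|\le C_\eta\sqrt K(\log N)^{3/2}$ for $|k|\ge\eta N$,
\item $m_A(k)\le m_F(k)+\eta N+C_\eta\,\ell\sqrt{K\log N}$ for $|k|<\eta N$.
\end{enumerate}
\end{prop}

\begin{proof}
Implied constants in this proof depend only on $\eta$. Let $H=\lceil2/\eta\rceil$, and group the blocks into $H$ zones, each consisting of at most $\lceil K/H\rceil$ consecutive blocks. A zone has at most $N/H+\ell\le\eta N$ elements. Assign to the zones, one each, the first $H$ primes that exceed $1+1/\eta$.

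Let $r=\lceil\log_2N\rceil$. On a block whose zone has prime $p$, replace the value of $F$ by a nearest element of $\{0,p^{-r},\ldots,1-p^{-r}\}$. Each value moves by at most $1/N$, so $\sum F$ and every $m_F(k)$ change by at most $2$. We may therefore assume that $F$ already has this form.

Choose independent patterns $X^{(1)},\ldots,X^{(K)}$ of depth $r$. The base of $X^{(j)}$ is the prime of the zone containing $I_j$, and its density is the value of $F$ on $I_j$. Define
\[ A=\bigcup_{j=1}^K\{x\in I_j:X^{(j)}(x)=1\}. \]

We first compute expectations. We have $\E|A|=\sum F$ and
\[ \E\,m_A(k)=m_F(k)-\sum_{x:\ x,\,x+k\in[N]}\Cov\bigl(\ind_A(x),\ind_A(x+k)\bigr). \]
Points in different blocks are independent, so $\E\,m_A(k)=m_F(k)$ for $|k|\ge\eta N$. For every $k$, Lemma~\ref{onepattern}(iii) and the choice of primes give $\E\,m_A(k)\le m_F(k)+\eta N$.

Next we split each $m_A(k)$ into sums of independent terms. Fix $|k|<N$. If $x\in I_j$ and $x+k\in I_{j+e}$, then $e$ is $\lfloor k/\ell\rfloor$ or $\lfloor k/\ell\rfloor+1$. Thus $m_A(k)$ is the sum of the variables
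\[ Y_{j,e}=\sum_{x\in I_j\cap(I_{j+e}-k)}X^{(j)}(x)\bigl(1-X^{(j+e)}(x+k)\bigr) \]
over these two values of $e$ and all $j$ with $j,j+e\in[K]$. For $e=0$ the variables $Y_{j,e}$ are independent. For $e\ne0$, separate the indices $j$ according to the parity of $\lfloor j/|e|\rfloor$. Within each class the pairs $\{j,j+e\}$ are disjoint, so the corresponding variables are independent. Hence $m_A(k)-\E\,m_A(k)$ is a sum of at most four variables $Z$ of the type in \eqref{bernstein}. The variable $|A|-\E|A|=\sum_j(|A\cap I_j|-\E|A\cap I_j|)$ is also of this type.

If $|k|\ge\eta N$, then every nonempty sum $Y_{j,e}$ involves two different zones. By Lemma~\ref{twopatterns} we may take $b,v=O((\log N)^2)$. The same values serve for $|A|$, by the remark after that lemma. If $|k|<\eta N$, we use only $0\le Y_{j,e}\le\ell$, and take $b=\ell$ and $v=\ell^2$.

There are at most $8N$ variables $Z$ in all. Applying \eqref{bernstein} with $s=\log(20N)$, we find an outcome in which $|Z|\le\sqrt{2Kvs}+bs$ for every one of them. For $|A|$ and for $|k|\ge\eta N$, this bound is
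\[ O\bigl(\sqrt K(\log N)^{3/2}+(\log N)^3\bigr). \]
For $|k|<\eta N$ it is $O(\ell\sqrt{K\log N}+\ell\log N)$. Since $K\ge(\log N)^3$, the first term dominates in both cases. Together with the expectations above, this proves (i), (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

The lower bound was proved in Section~\ref{setup}. For the upper bound we may assume that $n$ is large. Fix an optimal function $f$. By Theorem~\ref{T2} and the continuity of $M_f$, there is $0<\eta\le0.001$ such that
\[ M_f(x)\le\mu-0.005\qquad\text{for }|x|\le3\eta. \]
Both $f$ and $\eta$ are independent of $n$. Set
\[ \ell=\lceil n^{1/3}\log n\rceil,\qquad K=\lfloor2n/\ell\rfloor,\qquad N=K\ell, \]
so that $2n-\ell<N\le2n$.

Let $f_K$ be the step function given by Lemma~\ref{sample}, with $h=2/K$. As $K\to\infty$, the function $M_f*\phi_h*\phi_h$ converges uniformly to $M_f$. Since $M_{f_K}$ is linear between multiples of $h$, for large $n$ we have
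\[ M_{f_K}(x)\le\mu+\frac3K\quad\text{for all }x,\qquad M_{f_K}(x)\le\mu-0.004\quad\text{for }|x|\le2\eta. \]
Regard $f_K$ as an $N$-step function, and let $F\colon[N]\to[0,1]$ list its values. Then $F$ is constant on blocks of length $\ell$, and $\sum F=N/2$. By \eqref{step},
\[ m_F(k)\le\frac{\mu N}2+\frac{3\ell}2\quad\text{for all }k,\qquad m_F(k)\le\frac{\mu N}2-0.002N\quad\text{for }|k|<\eta N. \]

Let $A$ be the set given by Proposition~\ref{rounding}. Our choice of parameters gives
\[ \sqrt K(\log N)^{3/2}=O(\ell),\qquad\ell\sqrt{K\log N}=\sqrt{N\ell\log N}=o(N). \]
For $|k|\ge\eta N$, part (ii) shows that $m_A(k)\le\mu N/2+O(\ell)$. For $|k|<\eta N$, part (iii) shows that
\[ m_A(k)\le\frac{\mu N}2-0.002N+0.001N+o(N)\le\frac{\mu N}2. \]
By part (i), $|A|=n+O(\ell)$. Lemma~\ref{repair} now gives $M(n)\le\mu n+O(\ell)$, as required. \qed

\section{Concluding remarks}

The constant $C$ in Theorem~\ref{T1} is not explicit. Theorem~\ref{T2} bounds the depth of the dip in $M_f$, but its width depends on the optimal function. The search in Theorem~\ref{T3} is explicit, but it is far too large to compete with the programs of \cite{W,KP}. The numerical value of $\mu$ remains open, as does White's expectation \cite{W} that the optimal function is even.

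We have no lower bound for $M(n)-\mu n$ beyond zero, and we do not claim that $1/3$ is the true exponent. It appears to be the limit of rounding blocks independently. Each pair of blocks contributes an integer whose mean is usually not an integer, so a fluctuation of order $\sqrt K$ should be unavoidable.

More information about optimal functions would improve the error. Suppose, for example, that $\mu_{K_0}=\mu$ for some $K_0$. Then Lemma~\ref{sample} is not needed. We can apply Proposition~\ref{rounding} to an optimal $K_0$-step function, with $K$ the least multiple of $K_0$ exceeding $(\log2n)^3$ and $\ell=\lfloor2n/K\rfloor$. The argument above then gives $M(n)=\mu n+O((\log n)^3)$. Thus either the error term is polylogarithmic, or no function with finitely many equal steps is optimal. It would be interesting to know whether optimal step functions exist.

\end{document}
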